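# A short proof that 1-planar graphs have 1-bend RAC drawings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Didimo, Liotta, Mehrabi and Montecchiani proved that every 1-planar graph has a 1-planar drawing with right-angle crossings and at most one bend per edge, computable in linear time. We give a short, non-recursive proof that also preserves the given embedding. From an st-numbering we write down explicit coordinates in which every crossing involves a vertical segment. Flattening this drawing and moving one bend per crossing slightly makes all crossings right-angled.

## 1. Introduction

A drawing of a graph is *1-planar* if every edge is crossed at most once. As in [1], graphs are simple unless called multigraphs, and edges with a common endpoint do not cross. A *1-plane graph* is a graph together with the embedding of such a drawing. A polyline drawing is *RAC* if every crossing lies in the interiors of two perpendicular segments.

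**Theorem.** *Every $n$-vertex 1-planar graph has a 1-planar RAC drawing with at most one bend per edge. Given a 1-planar embedding, such a drawing with the same embedding can be computed in $O(n)$ time.*

Arithmetic operations have unit cost, as in the earlier algorithms, whose drawings may have exponential area.

**Previous proofs.** Without preservation of the embedding, the theorem is due to Didimo, Liotta, Mehrabi and Montecchiani [1]; the journal version is joint with Bekos [2]. Their proof has four stages:

1. Augment and re-embed the graph.
2. Analyse its separation pairs and decompose it into a hierarchy of pieces.
3. Show that each piece stays 3-connected when its crossing edges are removed, and draw it with the convex drawing algorithm of Chiba, Yamanouchi and Nishizeki [5].
4. Reinsert inner and outer crossings by two different constructions, and recursively fit the pieces into thin triangles and trapezoids.

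Chaplick, Lipp, Wolff and Zink [3] modified this algorithm so that it preserves the embedding. Eppstein, Goodrich and Illickan [4] adapted the same scheme to Bézier curves. I know of no earlier proof that avoids this scheme.

**What is new.** The statement above is known, and the contribution is the proof. It uses no re-embedding, separation pairs, 3-connectivity, convex drawing theorem or recursion. Parallel edges and crossings on the outer face need no special treatment. The only outside inputs are the linear bound on the number of edges and textbook facts on st-numberings, stated in Section 3. All the geometry is proved here.

The main observation is that right angles can be ignored while the graph is being drawn. It suffices that one of the two segments at each crossing be vertical (Section 2). This condition concerns only $x$-coordinates. We are therefore free to draw each face far above the previous ones, where nothing obstructs it (Section 4).

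**Borrowed ideas.** Enclosing each crossing in a 4-cycle and putting a new vertex in the other faces is standard and appears in [1]. Brandenburg [6] used an st-numbering of such a plane multigraph, and the resulting three shapes of quadrangles, to construct visibility representations. Drawing above a monotone contour goes back to de Fraysseix, Pach and Pollack [7]. It is used in [3] for RAC drawings of the subclass of NIC-planar graphs.

## 2. Vertical segments suffice

**Lemma 1.** *Let $\Gamma$ be a 1-planar drawing with at most one bend per edge, whose vertices and bends are integer points of $[0,W]^2$, where $W\ge 3$. Suppose that each crossing is interior to two segments, one of which is vertical and joins a vertex to a bend. Then $\Gamma$ can be turned, in linear time, into a RAC drawing with the same embedding and at most one bend per edge.*

*Proof.* Put $\lambda=W^{-2}$. At each crossing, let the vertical segment join the vertex $b$ to the bend $w$. Let $\eta=y(w)-y(b)$, and let $m$ be the slope of the other segment. Move $w$ horizontally by
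$$\delta=-\lambda^2 m\eta .$$
After doing this at all crossings, apply the map $(x,y)\mapsto(x,\lambda y)$.

Each edge has at most one crossing, so no other move affects these two segments. Their final direction vectors are $(\delta,\lambda\eta)$ and $(1,\lambda m)$, which are perpendicular.

The scaling preserves the embedding, so it remains to check that the moves do. Since $|m|,|\eta|\le W$, we have $|\delta|\le W^{-2}$. In $\Gamma$, a vertex or bend is at distance at least $1/(\sqrt2\,W)$ from every segment not incident with it. Indeed, this distance is either the distance to an endpoint, or a positive integer (the absolute value of a determinant) divided by the length of the segment.

Perform the moves continuously. As $2W^{-2}<1/(\sqrt2\,W)$, no vertex or bend ever touches a segment not incident with it. Hence the same pairs of segments cross throughout, and the embedding does not change. ∎

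## 3. Ordering the faces

Let $G$ be a 1-plane graph with $n\ge2$ vertices. It has $O(n)$ edges [8].

**A plane multigraph.** Around each crossing, add a 4-cycle of new edges through its four endpoints, running closely along the two crossing edges. Do this even if it creates parallel edges. Then delete the two crossing edges. The 4-cycle now bounds an inner face, which we call a *crossing face*. The deleted edges are its *diagonals*.

If the resulting plane multigraph is disconnected, connect it by adding edges in the non-crossing faces. Finally, put a new vertex in every non-crossing face, including the outer one, and join it to every corner of that face.

The result is a connected loopless plane multigraph $H$ of size $O(n)$, with $N\ge3$ vertices. Every face is bounded by a cycle of length 3 or 4. A cut vertex would occur twice on some face boundary, so $H$ is 2-connected. It suffices to draw $H$ with its diagonals and then erase the added vertices and edges.

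**Standard facts.** Choose an edge $e_0=st$ that has the outer face on its right when traversed from $s$ to $t$. Since $H$ is 2-connected, it has an *st-numbering*, computable in linear time [9]. This is a numbering of the vertices by $1,\dots,N$ in which $s$ is first, $t$ is last, and every other vertex has both a smaller and a larger neighbour.

Direct each edge towards its larger end. We say that the face on its right is *below* it and the face on its left is *above* it. The following facts are classical [10, 11]; see also [12, Chapter 4]. They are unaffected by parallel edges, as one sees by subdividing them.

* **(a)** Every face is bounded by two directed paths with the same first vertex and the same last vertex. An inner face is above one of them, its *lower path*, and below the other, its *upper path*.
* **(b)** Around each vertex the incoming edges are consecutive, and so are the outgoing edges.
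* **(c)** The inner faces can be ordered as $f_1,\dots,f_k$, in linear time, so that whenever an edge separates two inner faces, the face below it comes first. (This is a topological order of the directed dual.)

Let $L_i$ and $U_i$ be the lower and upper paths of $f_i$. By (a), only $e_0$ has the outer face below it, so every other edge lies in exactly one $U_i$. By (b), every vertex other than $s$ and $t$ is an interior vertex of exactly one $U_i$.

Let $P_0=e_0$, and obtain the directed $s$–$t$ path $P_i$ from $P_{i-1}$ by replacing $L_i$ with $U_i$. This is well defined: by (c), every edge of $L_i$ has entered the path before step $i$, and only step $i$ removes it.

## 4. The drawing

Put $M=2N$, and let $x(v)$ be twice the number of the vertex $v$. Draw $e_0$ as a segment at height $0$. For $i=1,\dots,k$, put $h=M^{2i-2}$, let $a$ be the first vertex of $L_i$ and $U_i$, and apply two rules.

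> **Rule 1.** Place the interior vertices of $U_i$ at height $M^2h$, and draw the edges of $U_i$ straight. If $U_i$ is a single edge, give it instead one bend, at $(x(a)+1,\;M^2h)$.
>
> **Rule 2.** If $f_i$ is a crossing face, let $a,b,c$ be the first three vertices of whichever of $L_i,U_i$ has more edges, taking $L_i$ in a tie. Let $d$ be the fourth vertex of $f_i$. Draw the diagonals as $a\,z\,c$ and $b\,w\,d$, with bends
> $$z=(x(b)-1,\;Mh),\qquad w=(x(b),\;Mh).$$

This is the whole construction. Every edge has at most one bend, and every segment $bw$ is vertical.

**Lemma 2.** *These rules draw $H$ without crossings and with its given embedding. The diagonals of each crossing face run inside that face. They meet exactly once, at a point interior to both $zc$ and $bw$.*

*Proof.* All vertices and bends have integer abscissae in $[2,M]$ and nonnegative heights. For two such points $p,q$ and any $g>0$, we have:

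> $(*)$ If $y(q)\ge Mg$, then the segment $pq$ is higher than $g$ at every integer abscissa in its range other than $x(p)$.

Indeed, such an abscissa is more than a fraction $1/M$ of the way from $x(p)$ to $x(q)$.

We use induction on $i$. Before step $i$, the path $P_{i-1}$ is an $x$-monotone polyline of height at most $h$, and everything drawn so far lies on or below it. This polyline is linear between consecutive integer abscissae. So $(*)$ with $g=h$ gives:

> $(**)$ A segment from a vertex $p$ of $P_{i-1}$ to a vertex or bend created in step $i$ lies strictly above $P_{i-1}$, except at $p$.

*The upper path.* By $(**)$, the first and last segments of $U_i$ lie strictly above $P_{i-1}$, except at the ends of $U_i$. Any other segment of $U_i$ is horizontal at height $M^2h>h$. Thus $U_i$ crosses nothing, and $f_i$ is drawn as the region between $L_i$ and $U_i$. The path $P_i$ is again $x$-monotone and has height at most $M^2h$.

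*The diagonals stay inside $f_i$.* The abscissae of $z$ and $w$ are integers strictly between those of the ends of $U_i$. By $(*)$ with $g=Mh$, both points lie strictly below $U_i$. The polyline $U_i$ is concave, since it rises, possibly runs horizontally, and then falls. Hence every open segment from $z$ or $w$ to a vertex of $f_i$ lies strictly below $U_i$.

Such a segment also lies strictly above $L_i$. This follows from $(**)$ if the vertex is on $L_i$. Otherwise both ends of the segment are higher than $h$.

*The diagonals cross.* Let $\ell$ be the horizontal line through $z$ and $w$. The vertices of $L_i$ are below $\ell$, and the interior vertices of $U_i$ are above it. By the choice in Rule 2, $b$ and $c$ are on the same side of $\ell$.

Since $x(z)<x(b)<x(c)$, the open segment $zc$ meets the vertical line through $b$. It does so inside $f_i$ and on the same side of $\ell$ as $b$. As $b$ is on the boundary of $f_i$, this point lies strictly between $w$ and $b$.

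*They meet nowhere else.* The segment $az$ lies strictly to the left of $bw$. It remains to show that $wd$ misses $az$ and $zc$.

* If $L_i=abc$ and $U_i=adc$, then $wd$ goes up from $\ell$, while $za$ and $zc$ go down.
* If $U_i=abcd$, then $az$ lies strictly to the left of $wd$. Also, $zc$ goes up from $\ell$, while $wd$ goes down.
* If $L_i=abcd$, then again $az$ lies strictly to the left of $wd$. The common $x$-range of $wd$ and $zc$ is $[x(b),x(c)]$. The segment $wd$ is strictly higher than $zc$ at $x(b)$, because $zc$ descends, and at $x(c)$, because $wd$ passes above $L_i$. So it is higher throughout.

This completes the induction. Every inner face has been drawn above its lower path and below its upper path, so the embedding of $H$ is the given one. ∎

**Proof of the Theorem.** Construct $H$, apply the two rules, and erase the added vertices and edges. Each crossing has been restored inside its own 4-cycle, so by Lemma 2 we obtain a drawing of $G$ with the given embedding. This drawing satisfies the hypotheses of Lemma 1 with $W=M^{2k}$. That lemma turns it into the required RAC drawing.

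Constructing $H$, the st-numbering and the order of the faces takes $O(n)$ time. The powers of $M$ are obtained by successive multiplication, and each coordinate then takes $O(1)$ arithmetic operations. ∎

## 5. Remarks

**Coordinates.** The final coordinates are rational numbers with $O(n\log n)$ bits. As in [1, 2], no polynomial bound on the area is claimed.

**Other angles.** The same proof lets us prescribe an angle $\theta\in(0,\pi)$ separately at each crossing. In Lemma 1, take
$$\delta=\lambda\eta\cot\bigl(\theta+\arctan(\lambda m)\bigr).$$
The lines with directions $(1,\lambda m)$ and $(\delta,\lambda\eta)$ then meet at angle $\theta$. Since $\delta\to0$ as $\lambda\to0$, a sufficiently small $\lambda>0$ gives $|\delta|\le W^{-2}$ at all crossings. The rest of the proof is unchanged.
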